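\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{alg}[thm]{Search Algorithm}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sal}{\mathbb S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}

\title{Cocompactly cubulated normal subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated normal subgroup of a right-angled Artin group acts freely on a CAT(0) cube complex, but it need not act geometrically on any. We determine when it does.

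Up to finite index, such a subgroup is the kernel of a map to a free abelian group. We show that the answer depends on whether an associated vector space has a basis in which the stars of the presentation graph are convex. If the criterion holds, the subgroup is compact special. If it fails, the subgroup has no coarse median of finite rank. The criterion can be tested in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a compact special cube complex embeds in a right-angled Artin group (RAAG) \cite{HW}. Subgroups of RAAGs are far more diverse than this, even the finitely generated normal ones. A Bestvina--Brady group, the kernel of the map sending every generator of a RAAG to $1\in\Z$, need not be finitely presented \cite{BB}, and if it is then its Dehn function can be cubic or quartic \cite{CGM}. Which finitely generated normal subgroups of RAAGs, then, are \emph{cocompactly cubulated}, that is, act properly and cocompactly on a CAT(0) cube complex?

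Take the presentation graph to be a triangle. Its Bestvina--Brady group is $\Z^2$, and each side $uv$ gives an element $uv^{-1}$. Gluing a new triangle onto that side amalgamates a new $\Z^2$ along $\langle uv^{-1}\rangle$. If we do this on two sides, the two elements form a basis of the original $\Z^2$, and the group is again a RAAG. If we do it on all three, the plane branches in three directions, which is one more than a square complex allows.

In general, a theorem of Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} reduces the question to the kernel $N$ of a surjection $h\colon A_\Gamma\to\Z^m$. Let $V$ be the vertex set of $\Gamma$, and let $W$ be the kernel of the induced map $\Q^V\to\Q^m$. Call a basis of $W$ \emph{convex} if each of its vectors is supported on a clique and, for each vertex $v$, the space of vectors of $W$ supported on the star of $v$ is spanned by part of the basis. In the example, the differences along the edges of a suitable spanning tree form a convex basis when two sides are used, and there is no convex basis when all three are.

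Partial answers are known in both directions. Meier, Meinert and VanWyk \cite{MMV} determine the finiteness properties of $N$. Chang and Ruffoni \cite{CR1,CR2} show that a Bestvina--Brady group is a RAAG if the graph has a certain kind of spanning tree. Wise and Woodhouse \cite{WW} restrict how highest abelian subgroups of a cocompactly cubulated group intersect, and Azuelos and Hagen \cite{AH} study periodic quasiflats in hierarchically hyperbolic spaces. Both arguments use a group action that preserves the structure. Munro and Petyt \cite{MP} give an obstruction that is a quasiisometry invariant: a richly branching flat of top dimension rules out a coarse median in the sense of Bowditch \cite{Bow13}. They deduce that a tubular group has a coarse median if and only if it is virtually compact special. Their obstruction does not see flats of lower dimension, or branching in higher codimension, and both occur in $N$.

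We answer the question completely. Theorem~\ref{main} says that $N$ is cocompactly cubulated if and only if $W$ has a convex basis and a rank condition holds at each vertex and edge of $\Gamma$. In that case $N$ is compact special, and otherwise it has no coarse median of finite rank. Consequently, for \emph{every} finitely generated normal subgroup of a RAAG, being coarse median, hierarchically hyperbolic, cocompactly cubulated, and compact special are all equivalent (Corollary~\ref{normal}). This is a real restriction: graph manifold groups, for instance, are coarse median \cite{BHS2} but need not be virtually cocompactly cubulated \cite{HP}. Search Algorithm~\ref{search} tests the criterion in polynomial time. The geometric input is Theorem~\ref{flats}, an obstruction to coarse medians with no restriction on dimension or codimension.

The criterion is modelled on work of Cashen and Edletzberger \cite{CE} on finite index RAAG subgroups of right-angled Coxeter groups. They show that vertex links must be convex in the trees of Dani and Levcovitz \cite{DL}, and they grow those trees one edge at a time while keeping the links convex. Here a basis takes the place of the edges of the trees, and coordinate subspaces take the place of subtrees.

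\section{Preliminaries}

Homology has rational coefficients. A space is \emph{acyclic} if it has the homology of a point; in particular it is nonempty.

\subsection{Graphs}
Let $\Gamma$ be a finite, nonempty, simplicial graph with vertex set $V$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. The \emph{star} $\st(v)$ consists of $v$ and its neighbors. For a clique $\sigma$ put $\st(\sigma)=\bigcap_{v\in\sigma}\st(v)$, with $\st(\emptyset)=V$. This is the union of the maximal cliques containing $\sigma$, so $\st(K)=K$ when $K$ is maximal. The \emph{link} $\lk(\sigma)$ is the flag complex spanned by $\st(\sigma)-\sigma$.

The \emph{closure} $\bar\sigma$ is the intersection of the maximal cliques containing $\sigma$. It has the same star as $\sigma$. Let $\cQ$ be the poset of \emph{closed} cliques, those with $\sigma=\bar\sigma$. Every closed clique is an intersection of stars of vertices. If $\sigma$ is not closed then $\lk(\sigma)$ is a cone. If $Q$ is closed then $\tau\mapsto\bar\tau$ gives a homotopy equivalence from $\lk(Q)$ to the order complex of $\cQ_{>Q}$.

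\subsection{RAAGs and their kernels}
The RAAG $A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. For $S\subset V$, let $A_S$ be the subgroup generated by $S$. The Salvetti complex $\Sal_\Gamma$ is the subspace of the torus $T^V=\R^V/\Z^V$ consisting of the points whose support is a clique. Its universal cover $\widetilde\Sal_\Gamma$ is a CAT(0) cube complex. Each clique $\sigma$ spans a copy of $\R^\sigma$ in it, whose translates are the \emph{standard flats of type $\sigma$}. A nonempty intersection of standard flats is a standard flat.

A connected cube complex with a local isometry to a Salvetti complex is nonpositively curved and special, and the map is injective on $\pi_1$ \cite{HW}. A group is \emph{compact special} if it is the fundamental group of a compact, nonpositively curved, special cube complex. RAAGs are residually torsion-free nilpotent \cite{DK}, so every nontrivial subgroup of a RAAG surjects onto $\Z$.

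\begin{thm}[\cite{CL}]\label{CLthm}
If a finitely generated normal subgroup $M$ of $A_\Gamma$ intersects each directly indecomposable factor of $A_\Gamma$ nontrivially, then $A_\Gamma/M$ is finite-by-abelian.
\end{thm}

Fix a surjection $h\colon A_\Gamma\to\Z^m$ with kernel $N$. We also write $h$ for the induced linear map $\Q^V\to\Q^m$, and for the induced equivariant map $\widetilde\Sal_\Gamma\to\R^m$ that is affine on cubes. Put
\[W=\ker(\Q^V\to\Q^m),\qquad W_S=W\cap\Q^S\quad(S\subset V),\qquad Z_t=h^{-1}(t)\subset\widetilde\Sal_\Gamma\quad(t\in\R^m).\]
A subspace is \emph{coordinate} for a basis if it is spanned by a subset of that basis. Intersections of coordinate subspaces are coordinate.

\begin{defin}
A basis $B$ of $W$ is \emph{convex} if $\supp(b)$ is a clique for all $b\in B$, and $W_{\st(v)}$ is coordinate for all $v\in V$.

The map $h$ is \emph{locally onto} if $h(\Q^{\st(u)\cap\st(v)})=\Q^m$ whenever $u$ and $v$ are equal or adjacent.
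\end{defin}

\subsection{Coarse medians}
A finitely generated group is \emph{coarse median} if its Cayley graph has a coarse median \emph{of finite rank} \cite{Bow13}. This is a quasiisometry invariant. It holds for groups quasiisometric to finite dimensional CAT(0) cube complexes and for hierarchically hyperbolic groups \cite{BHS2}.

A \emph{box complex} is a finite CAT(0) cube complex whose hyperplanes have been assigned positive widths. We give it the $\ell^1$ metric, so that each cell is isometric to a product of intervals in $\ell^1$. We use the following results of Bowditch.

\begin{thm}\label{bowditch}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem~6.9]{Bow18} An asymptotic cone of a geodesic coarse median space of rank at most $\nu$ becomes, after a bilipschitz change of metric, a complete, connected median metric space of rank at most $\nu$. Its median is the limit of the coarse median.
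\item[(b)] \cite[Theorem~1.1]{Bow16} A complete, connected median metric space of rank at most $\nu$ is $\sqrt\nu$--bilipschitz to a CAT(0) space.
\item[(c)] \cite[Section~6]{Bow16} Every finite subset of a space as in \textup{(b)} lies in an isometrically embedded box complex of dimension at most $\nu$.
\end{enumerate}
\end{thm}

\begin{lem}\label{uniform}
If $G$ is coarse median, there is $\lambda$ such that every asymptotic cone $(X,d)$ of $G$ has a CAT(0) metric $d_0$ with $d_0\le d\le\lambda d_0$.
\end{lem}
\begin{proof}
It is enough to find one constant for any given sequence of cones $X_i$. Their medians have a common Lipschitz constant and a common rank bound $\nu$. Wedge together all the rescaled spaces $nX_i$, for $i,n\in\mathbb N$, at their basepoints. The wedge is geodesic and has a Lipschitz median of rank at most $\nu$, so it is a coarse median space. Its asymptotic cone with scaling sequence $(n)$ contains every $X_i$ isometrically as a median subalgebra. Apply Theorem~\ref{bowditch}(a) to this cone, restrict the median metric to $X_i$, and apply (b).
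\end{proof}

\section{Flats in coarse median groups}

In this section $G$ is a coarse median group with a word metric $d$. Let $C_j(G)$ be the rational vector space on the $(j+1)$--tuples of elements of $G$, with the usual boundary map. The \emph{vertices} of a chain are the entries of the tuples occurring in it, and its \emph{mesh} is the largest diameter of such a tuple.

The first lemma is a homological version of Riley's passage from asymptotic cones to linear isodiametric bounds \cite{Ril}.

\begin{lem}\label{refine}
For each $k\ge1$ there is $\kappa$ with the following property. For every $r$ there is $r'$ such that, if $c\in C_k(G)$ and $\mesh(\partial c)\le r$, then there is $c'\in C_k(G)$ with $\partial c'=\partial c$ and $\mesh(c')\le r'$, each of whose vertices is within $\kappa\mesh(c)$ of a vertex of $c$.
\end{lem}
\begin{proof}
Fix $n$, $M$, and $\epsilon>0$, and an integer $q\ge\lambda M/\epsilon$, with $\lambda$ as in Lemma~\ref{uniform}. We claim that for all sufficiently large $D$ and every $P\subset G$ with at most $n$ points and diameter at most $MD$, there are maps $f_0,\dots,f_q\colon P\to G$, with $f_0$ the inclusion and $f_q$ constant, such that
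\[d(f_ix,f_jy)\le\lambda d(x,y)+2\epsilon D\quad\text{for }|i-j|\le1,\qquad d(f_ix,x)\le(\lambda M+\epsilon)D.\]
If not, take counterexamples with $D\to\infty$, and pass to the asymptotic cone with scaling sequence $D$ and basepoints in $P$. There, move the limit of $P$ to one of its points along CAT(0) geodesics, in $q$ equal steps. The resulting maps satisfy the rescaled inequalities with $\epsilon$ to spare. Lifting their finitely many values to $G$ gives a contradiction.

Now let $z$ be a reduced cycle of dimension less than $k$ with vertices in $P$, with mesh at most $\epsilon D$, and with boundedly many terms. Add up the prism operators for the pairs $f_i,f_{i+1}$, and fill $f_q(z)$ by a multiple of a constant tuple. This shows that $z$ bounds a chain with boundedly many terms, of mesh at most $(\lambda+2)\epsilon D$, with vertices within $(\lambda M+\epsilon)D$ of $P$. The bound on the number of terms does not depend on $D$.

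Put $\epsilon_j=\frac12(\lambda+2)^{j-k}$. For all large $D$ we construct a chain map $\psi_D$ on the tuples $\tau$ of diameter at most $D$ and dimension $j\le k$, by induction on $j$. We require that $\psi_D\tau$ has at most $n_j$ terms, has mesh at most $\epsilon_jD$, and has vertices within $M_jD$ of $\tau$, where $n_j$ and $M_j$ are independent of $D$. If $\tau$ has diameter at most $\epsilon_0D$, set $\psi_D\tau=\tau$. Otherwise, let $\psi_D\tau$ be the filling of $\psi_D\partial\tau$ from the previous paragraph, with $\epsilon=\epsilon_{j-1}$.

Choose $r'\ge r/\epsilon_0$ so large that $\psi_D$ exists for all $D\ge r'$. If $D=\mesh(c)>r'$, replace $c$ by $\psi_Dc$. This does not change the boundary, and it at least halves the mesh. Repeat until the mesh is at most $r'$. The displacements form a geometric series, so $\kappa=2M_k$ works.
\end{proof}

\begin{cor}\label{FP}
$G$ is of type $FP_\infty$ over $\Q$.
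\end{cor}
\begin{proof}
A reduced cycle of mesh at most $r$ bounds its cone, so it bounds a chain of mesh at most $r'$. Apply Brown's criterion \cite{Bro} to the filtration by mesh.
\end{proof}

\begin{defin}
A subgroup $L\cong\Z^k$ of $G$, with $k\ge1$, is \emph{exposed} if it is undistorted and there are a proper action of $G$ on an acyclic, locally finite cell complex $Z$ and an $L$--equivariant embedding $L\otimes\R\to Z$ whose image contains a neighborhood in $Z$ of the image of $0$.

A \emph{flat} in a metric space $X$ is the image $F$ of a bilipschitz embedding of some $\R^k$, with $k\ge1$. It is \emph{essential} if $H_k(F,F-x)\to H_k(X,X-x)$ is nonzero for every $x\in F$.
\end{defin}

Being essential is the `full support' property in the theory of Morse quasiflats of Huang, Kleiner and Stadler \cite{HKS}.

Let $X$ be an asymptotic cone of $G$ with scaling sequence $(n)$ and basepoint $o$ represented by the identity. An undistorted subgroup $L\cong\Z^k$ gives a flat $F\subset X$, which we identify with $L\otimes\R=\R^k$. A sequence in $L$ representing $p\in F$ acts on $X$ by a bilipschitz homeomorphism, also denoted $p$, that restricts to translation by $p$ on $F$.

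\begin{prop}\label{essential}
If $L$ is exposed then $F$ is essential.
\end{prop}
\begin{proof}
By translation it is enough to consider the point $o$. Regard $\R^k$ as a subspace of $Z$. By excision and acyclicity, the map
\begin{equation}\label{excision}
\widetilde H_{k-1}(\R^k-0)\to\widetilde H_{k-1}(Z-0)
\end{equation}
is an isomorphism.

Define a $G$--equivariant chain map $\theta$ from $C_*(G)$ to the singular chains of $Z$. On tuples contained in $L$ take the affine simplices in $\R^k$, and translate these to the other cosets of $L$. Since $G$ acts freely on tuples and $Z$ is acyclic, this extends to all tuples. There are finitely many orbits of $k$--simplices of any given diameter, and the action on $Z$ is proper. So, for each $r'$, the image of a $k$--chain of mesh at most $r'$ misses $0$ provided all of its vertices are sufficiently far from the identity.

Let $z$ be an affine cycle representing the boundary of $[-1,1]^k\subset F$. If $F$ is not essential at $o$, then $z$ bounds a singular chain $y$ in $X-o$. Choose $\eta>0$ such that $y$ misses the ball of radius $2\eta$ about $o$, and such that, for large $n$, rounding a point of the boundary of $[-n,n]^k$ to $\Z^k$ gives an element of length at least $\eta n$.

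Given $\epsilon>0$, subdivide $y$ and $z$ barycentrically until their simplices have diameter less than $\epsilon$. Remember only the vertices of the simplices, and lift them to $G$, lifting a vertex $x$ of $z$ to $\lfloor nx\rfloor$. For arbitrarily large $n$ this gives $y_n\in C_k(G)$ with $\partial y_n=\lfloor nz\rfloor$, with mesh at most $2\epsilon n$, and with all vertices of length at least $\eta n$.

Subdivide the affine cycle $nz$ further, until its simplices have diameter at most $1$, and round the vertices. This gives a cycle $z_n$ whose mesh is at most some $r$ depending only on $L$. Round the usual chain homotopy between $nz$ and its subdivision, and add it to $y_n$. The result has boundary $z_n$ and vertices of length at least $\eta n$. Its mesh is at most $\kappa'\epsilon n$ for large $n$, where $\kappa'$ depends only on $L$.

Take $\epsilon<\eta/(2\kappa\kappa')$. By Lemma~\ref{refine}, $z_n$ bounds a chain $c_n$ of mesh at most $r'$ whose vertices have length at least $\eta n/2$. For large $n$, then, $\theta(z_n)$ bounds $\theta(c_n)$ in $Z-0$. But $\theta(z_n)$ is an affine cycle obtained from a triangulation of the boundary of $[-n,n]^k$ by moving vertices a bounded amount, so it generates $\widetilde H_{k-1}(\R^k-0)$. This contradicts \eqref{excision}.
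\end{proof}

The next lemma adapts an argument that Bowditch \cite{Bow18} uses for flats of top dimension.

\begin{lem}\label{subcomplex}
Let $F_0,\dots,F_s$ be essential flats in a complete, connected median metric space $X$ of finite rank. Let $p\in X$ and $0<\delta<1$. There is an isometrically embedded box complex $\Upsilon\subset X$, with cells of diameter less than $\delta$, and there are subcomplexes $\Upsilon_i\subset F_i$ of $\Upsilon$ such that $\Upsilon_i$ contains every point of $F_i$ within distance $1$ of $p$.
\end{lem}
\begin{proof}
Choose Euclidean cubes $\Omega_i'\subset\Omega_i\subset F_i$ such that the interior of $\Omega_i'$ contains all points of $F_i$ within distance $3$ of $p$, and $\partial\Omega_i$ is at distance more than $1$ from $\Omega'_i$. Triangulate the $\Omega_i$ finely. By Theorem~\ref{bowditch}(c), there is a box complex $\Upsilon$ containing all the vertices.

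Using geodesic coning in the $\ell^2$ metric of $\Upsilon$, extend the identity on the vertices to a map $g_i\colon\Omega_i\to\Upsilon$. The distance from $g_i$ to the inclusion is bounded by a multiple of the mesh that depends only on the rank. If the triangulation is fine enough, Theorem~\ref{bowditch}(b) gives a homotopy from the inclusion to $g_i$ that moves points less than $1$.

Let $k=\dim F_i$ and $x\in\Omega_i'$. The homotopy keeps $\partial\Omega_i$ away from $x$, so $(g_i)_*[\Omega_i]=[\Omega_i]\ne0$ in $H_k(X,X-x)$. Thus $x$ is in the image of $g_i$. We conclude that $\Omega_i'\subset\Upsilon$.

Subdivide $\Upsilon$ into boxes of diameter less than $\delta$. Suppose that an open cell $e$ contains a point $x\in F_i$ within distance $1$ of $p$. Let $x'\in e$, and let $\gamma\subset e$ be the segment from $x$ to $x'$. It misses $\partial\Omega_i'$, so we have a class $[\Omega_i']\in H_k(\Upsilon,\Upsilon-\gamma)$. Since $e$ has a neighborhood that is a product of $e$ with a cone, the maps from this group to $H_k(\Upsilon,\Upsilon-x)$ and $H_k(\Upsilon,\Upsilon-x')$ are isomorphisms. The class is nonzero at $x$, because it is nonzero in $H_k(X,X-x)$. So it is nonzero at $x'$, and $x'\in\Omega_i'$. Thus $e\subset F_i$. Let $\Upsilon_i$ be the union of the closures of these cells.
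\end{proof}

\begin{thm}\label{flats}
Let $L,L_1,\dots,L_s$ be exposed subgroups of a coarse median group $G$. Suppose there is $C$ such that $d(g,L\cap L_i)\le C\,d(g,L_i)+C$ for all $g\in L$ and all $i$. Then $L\otimes\R$ has a basis for which every $(L\cap L_i)\otimes\R$ is coordinate.
\end{thm}
\begin{proof}
Give the cone $X$ a median metric as in Theorem~\ref{bowditch}(a). Let $F=\R^k$ and $F_i$ be the flats determined by $L$ and $L_i$. They are essential, by Proposition~\ref{essential}. The hypothesis implies that $F\cap F_i$ is the linear subspace $U_i=(L\cap L_i)\otimes\R$. Let $k_i$ be its dimension.

By Lemma~\ref{subcomplex} and invariance of domain, $F$ contains a $k$--dimensional box $R$ whose interior is open in $F$. Let $\phi$ be an isometry from $R$ to a product of intervals in $\ell^1_k$. It is bilipschitz with respect to the Euclidean metric on $F$. By Rademacher's theorem it is differentiable at some interior point $p$, and $D\phi_p$ is invertible.

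Apply Lemma~\ref{subcomplex} at $p$ to the flats $F,pF_1,\dots,pF_s$, obtaining $\Upsilon_0,\dots,\Upsilon_s$. Take $\delta$ so small that the cells of $\Upsilon_0$ containing $p$ lie in $R$. We have $F\cap pF_i=p+U_i$. So a neighborhood of $p$ in $p+U_i$ is covered by cells of $\Upsilon_0\cap\Upsilon_i$ that contain $p$, and these have dimension at most $k_i$. Each of them is a face of a $k$--cell of $\Upsilon_0$, because $\Upsilon_0$ is a neighborhood of $p$ in $F$ and cells of lower dimension are nowhere dense in $F$.

On such a $k$--cell, $\phi$ is an isometric embedding into $\ell^1_k$, so it preserves medians. A median preserving map from a box to $\R$ depends on at most one coordinate: the preimages of rays are nested halfspaces, whereas halfspaces defined by different coordinates cross. Since $\phi$ is injective, its $k$ components depend on the $k$ different coordinates of the cell. So at most $j$ components of $\phi$ are nonconstant on a $j$--dimensional face.

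Therefore $\phi(p+u)-\phi(p)$ has at most $k_i$ nonzero coordinates for all small $u\in U_i$. It follows that $D\phi_p(U_i)$ lies in the union of the $k_i$--dimensional coordinate subspaces of $\ell^1_k$, so it equals one of them. Pull back the standard basis by $D\phi_p$.
\end{proof}

\section{Convexity}

We return to the kernel $N$ of $h$. Call a clique $\sigma$ \emph{deficient} if $h(\Q^\sigma)\ne\Q^m$. Both directions of the main theorem pass through the following condition.
\begin{equation}\label{star}\tag{$*$}
\text{Every deficient clique has acyclic link.}
\end{equation}
A maximal clique has empty link, so \eqref{star} implies that no maximal clique is deficient.

The next two lemmas are variants of known results on finiteness properties; compare \cite{BB,MMV,PS}.

\begin{lem}\label{FPstar}
If $N$ is of type $FP_\infty$ over $\Q$ then \eqref{star} holds.
\end{lem}
\begin{proof}
Let $\sigma$ be deficient. Choose a surjection $\chi\colon A_\Gamma\to\Z$ that factors through $h$ and vanishes on $\sigma$. Since $\ker\chi/N\cong\Z^{m-1}$, the homology of $\ker\chi$ is finite dimensional. It is computed by the complex of free $\Q[t^{\pm1}]$--modules with basis the cliques and with
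\[\partial\tau=\sum_{v\in\tau}\pm(t^{\chi(v)}-1)(\tau-v).\]
This complex therefore becomes exact over $\Q(t)$.

For a clique $\rho$ on which $\chi$ vanishes, let $\Lambda_\rho$ be the full subcomplex of $\lk(\rho)$ on the vertices where $\chi\ne0$. After rescaling the basis, our complex over $\Q(t)$ is the direct sum of shifts of the augmented chain complexes of the $\Lambda_\rho$. So every $\Lambda_\rho$ is acyclic. Filter the augmented chain complex of $\lk(\sigma)$ by the number of vertices of a simplex on which $\chi$ vanishes. The quotients are sums of shifted augmented chain complexes of the $\Lambda_\rho$ with $\rho\supset\sigma$. Hence $\lk(\sigma)$ is acyclic.
\end{proof}

\begin{lem}\label{fibers}
If \eqref{star} holds then $Z_t$ is acyclic for every $t\in\R^m$.
\end{lem}
\begin{proof}
Let $\cP$ be the poset of standard flats, including the vertices of $\widetilde\Sal_\Gamma$, and let $\cP_t$ consist of those that meet $Z_t$. Each point lies in a smallest standard flat, and each $E\in\cP_t$ meets $Z_t$ in an affine subspace. By the nerve theorem \cite{Bjo}, $\cP$ is homotopy equivalent to $\widetilde\Sal_\Gamma$, and $\cP_t$ to $Z_t$.

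Delete the elements of $\cP-\cP_t$ in order of increasing dimension. When we come to $E$, of type $\sigma$, everything below $E$ has been deleted and everything above it remains. So the link of $E$ is the barycentric subdivision of $\lk(\sigma)$. Since $t\notin h(E)$, the clique $\sigma$ is deficient, and this link is acyclic. The deletions therefore preserve homology.
\end{proof}

Like subtrees of a tree, translates of coordinate subspaces have the Helly property. This is why the rank condition involves only pairs of vertices.

\begin{lem}\label{helly}
If $W$ has a convex basis, then $h$ is locally onto if and only if no maximal clique is deficient.
\end{lem}
\begin{proof}
If $u$ and $v$ are equal or adjacent then $\st(u)\cap\st(v)$ contains a maximal clique, which gives one direction.

Suppose $h$ is locally onto. Fix a maximal clique $K$ and $t\in\Q^m$. The convex basis gives coordinates on the affine space $H=\{x\in\Q^V\mid h(x)=t\}$. For $v\in K$, the set $H\cap\Q^{\st(v)}$ is a translate of $W_{\st(v)}$, so it is defined by prescribing the values of some coordinates. Any two of these sets meet, so the prescriptions are consistent, and all of the sets have a common point. That point lies in $\Q^{\st(K)}=\Q^K$, so $t\in h(\Q^K)$.
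\end{proof}

Next we translate \eqref{star} into a statement about the spaces $W_R$. Let $M_\bullet$ be a covariant functor from $\cQ$ to vector spaces. For $Q\in\cQ$, let $H_*(Q;M_\bullet)$ be the homology of $\cQ_{\ge Q}$ with coefficients in $M_\bullet$. Its $j$--chains are
\[\bigoplus_{Q\subseteq R_0\subsetneq\dots\subsetneq R_j}M_{R_0},\]
and $H_0$ is the colimit of $M_\bullet$ over $\cQ_{\ge Q}$.

For a clique $\rho$, let $P^\rho_\bullet$ be the functor equal to $\Q$ on the closed cliques containing $\rho$, and to $0$ elsewhere. If $Q\cup\rho$ is a clique, then the elements of $\cQ_{\ge Q}$ containing $\rho$ have a minimum, so $H_*(Q;P^\rho_\bullet)$ is $\Q$, concentrated in degree $0$. Otherwise it vanishes.

Call $Q$ \emph{good} if $H_j(Q;W_\bullet)=0$ for $j>0$ and the natural map $H_0(Q;W_\bullet)\to W_{\st(Q)}$ is an isomorphism.

\begin{lem}\label{good}
Suppose no maximal clique is deficient. Then \eqref{star} holds if and only if every closed clique is good.
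\end{lem}
\begin{proof}
Put $J_R=\Q^m/h(\Q^R)$, and consider the exact sequence of functors
\[0\to W_\bullet\to\Q^\bullet\to\Q^m\to J_\bullet\to0.\]
We have $\Q^\bullet=\bigoplus_{v}P^{\{v\}}_\bullet$, and $\Q^m$ is constant. So the middle two terms have homology only in degree $0$, where the induced map is $h\colon\Q^{\st(Q)}\to\Q^m$. This is onto, since $\st(Q)$ contains a maximal clique, and its kernel is $W_{\st(Q)}$.

The long exact sequences now show that $H_0(Q;J_\bullet)=0$, that $H_1(Q;J_\bullet)$ and $H_2(Q;J_\bullet)$ are the cokernel and the kernel of $H_0(Q;W_\bullet)\to W_{\st(Q)}$, and that $H_{j+2}(Q;J_\bullet)\cong H_j(Q;W_\bullet)$ for $j>0$. So $Q$ is good if and only if $H_*(Q;J_\bullet)=0$.

Filter the chains of $J_\bullet$ by the cardinality of $R_0$. The quotients have homology $\bigoplus_RJ_R\otimes\widetilde H_{*-1}(\lk(R))$, summed over the closed cliques $R\supset Q$ of a given size. Under \eqref{star} all of these vanish. If \eqref{star} fails, let $Q$ be maximal among the deficient cliques whose link is not acyclic. It is closed, since its link is not a cone. Only the term $R=Q$ is nonzero, so $Q$ is not good.
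\end{proof}

\begin{prop}\label{convexstar}
If $h$ is locally onto and $W$ has a convex basis, then \eqref{star} holds.
\end{prop}
\begin{proof}
Let $B$ be a convex basis. If $S$ is an intersection of stars, then $W_S$ has as a basis the elements of $B$ supported in $S$. Applying this to closed cliques gives $W_\bullet\cong\bigoplus_{b\in B}P_\bullet^{\supp(b)}$. So $H_*(Q;W_\bullet)$ is concentrated in degree $0$, where it has as a basis those $b$ for which $Q\cup\supp(b)$ is a clique. Since $\supp(b)$ is a clique, these are exactly the $b$ supported in $\st(Q)$. They form a basis of $W_{\st(Q)}$, so $Q$ is good. Apply Lemmas~\ref{helly} and~\ref{good}.
\end{proof}

\begin{prop}\label{necessary}
If $N$ is finitely generated and coarse median, then $h$ is locally onto and $W$ has a convex basis.
\end{prop}
\begin{proof}
By Corollary~\ref{FP} and Lemma~\ref{FPstar}, \eqref{star} holds. In particular, no maximal clique is deficient.

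For a maximal clique $K$, put $L_K=N\cap A_K$, which is a lattice in $W_K\otimes\R$. We claim that $L_K$ is exposed if it is nontrivial. It is undistorted, because it injects into the abelianization $\Z^V$ of $A_\Gamma$. Let $x$ be the center of the cube $[0,1]^K\subset\widetilde\Sal_\Gamma$, and let $t=h(x)$. The group $N$ acts properly on $Z_t$, which is acyclic by Lemma~\ref{fibers}. The subgroup $L_K$ acts by translations on $Z_t\cap\R^K=x+W_K\otimes\R$. This set contains a neighborhood of $x$ in $Z_t$, because $[0,1]^K$ is not a face of any other cube. This proves the claim.

Let $K'$ be another maximal clique, and let $g\in L_K$. The map $N\to\Z^V$ is Lipschitz, so $d(g,L_{K'})$ linearly bounds the Euclidean distance from $g$ to $W_{K'}$. That in turn linearly bounds the distance from $g$ to $W_K\cap W_{K'}=W_{K\cap K'}$, in which $L_K\cap L_{K'}$ is a lattice. So Theorem~\ref{flats} applies. It gives a basis $B^K$ of $W_K\otimes\R$ for which every $W_{K\cap K'}\otimes\R$ is coordinate. Taking intersections, the same holds for $W_R\otimes\R$ for every closed clique $R\subset K$.

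We now build a basis from the bottom up. For each $R\in\cQ$ choose a basis $B_R$ of a complement in $W_R$ to $\sum_{R'<R}W_{R'}$. By induction, $\bigsqcup_{R'\le R}B_{R'}$ spans $W_R$. To see that it is a basis, choose a maximal clique $K\supset R$. For $R'\le R$, the size of $B_{R'}$ equals the number of vectors in $B^K$ whose support has closure $R'$. Summing over $R'\le R$ gives $\dim W_R$, as required.

Consequently $W_\bullet\cong\bigoplus_{R\in\cQ}\bigoplus_{b\in B_R}P^R_\bullet$. By Lemma~\ref{good} every $Q\in\cQ$ is good. This says that the disjoint union of those $B_R$ for which $Q\cup R$ is a clique is a basis of $W_{\st(Q)}$. Taking $Q$ to be the closure of $\emptyset$ shows that $B=\bigsqcup_RB_R$ is a basis of $W$. Taking $Q$ to be the closure of $\{v\}$ shows that $W_{\st(v)}$ is coordinate. So $B$ is convex, and $h$ is locally onto by Lemma~\ref{helly}.
\end{proof}

\section{Cubulating the kernel}

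Given a convex basis $B$, let $\Delta$ be the graph with vertex set $B$ in which distinct $b$ and $b'$ are adjacent if $\supp(b)\cup\supp(b')$ is a clique of $\Gamma$.

\begin{thm}\label{sufficient}
Suppose $h$ is locally onto and $B$ is a convex basis. Then $Y=Z_0/N$ is a compact cube complex with a local isometry to $\Sal_\Delta$, and $\pi_1(Y)\cong N$.
\end{thm}
\begin{proof}
Since $h(\Z^V)=\Z^m$, the kernel of the induced map $T^V\to\R^m/\Z^m$ is the torus $T_W=(W\otimes\R)/(W\cap\Z^V)$. The preimage of $\Sal_\Gamma\cap T_W$ in $\widetilde\Sal_\Gamma$ is the disjoint union of the $Z_t$ with $t\in\Z^m$. These are permuted transitively by $A_\Gamma$, with stabilizer $N$. Thus
\[Y=\Sal_\Gamma\cap T_W=\bigcup_{K\text{ maximal}}(T^K\cap T_W).\]

Each $T^K\cap T_W$ is a finite union of translates, by torsion points, of the image of $W_K\otimes\R$. Divide the vectors of $B$ by a suitable integer, so that the lattice $\Z B$ contains $W\cap\Z^V$ and lifts of these finitely many points. The tiling of $W\otimes\R$ by the unit cubes of the basis $B$ then descends to $T_W$, and there is a cubical covering map $T_W\to(W\otimes\R)/\Z B=T^B$. Since each $W_K$ is coordinate, $Y$ is a subcomplex of $T_W$.

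Let $y$ be a vertex of $Y$, with support $\sigma$ in $T^V$. Consider a cube of $T_W$ spanned at $y$ by directions $\pm b_1,\dots,\pm b_j$, for distinct $b_i\in B$. All of its points are supported in $\sigma\cup\supp(b_1)\cup\dots\cup\supp(b_j)$, and a generic point has exactly this support. So the cube lies in $Y$ if and only if this set is a clique.

Being a clique is a condition on pairs of vertices. It follows that the covering map sends $Y$ into $\Sal_\Delta\subset T^B$. It also sends the link of $y$ isomorphically onto a full subcomplex of the vertex link of $\Sal_\Delta$, namely the one spanned by those $\pm b$ for which $\sigma\cup\supp(b)$ is a clique. So $Y\to\Sal_\Delta$ is a local isometry.

By Proposition~\ref{convexstar} and Lemma~\ref{fibers}, $Z_0$ is acyclic. In particular, it is a connected cover of $Y$, so $\pi_1(Z_0)$ embeds in $A_\Delta$. As $H_1(Z_0)=0$, this subgroup does not surject onto $\Z$, so it is trivial. Thus $Z_0$ is the universal cover of $Y$, with deck group $N$.
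\end{proof}

\begin{thm}\label{main}
Let $N$ be the kernel of a surjection $h\colon A_\Gamma\to\Z^m$. The following are equivalent.
\begin{enumerate}
\item $N$ is finitely generated and coarse median.
\item $N$ is cocompactly cubulated.
\item $N$ is compact special.
\item $h$ is locally onto and $W$ has a convex basis.
\end{enumerate}
\end{thm}
\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold for all groups. Proposition~\ref{necessary} is $(1)\Rightarrow(4)$, and Theorem~\ref{sufficient} gives $(4)\Rightarrow(3)$.
\end{proof}

\begin{cor}\label{normal}
For a finitely generated normal subgroup $M$ of a RAAG, the following are equivalent.
\begin{enumerate}
\item $M$ is coarse median.
\item $M$ is a hierarchically hyperbolic group.
\item $M$ is quasiisometric to a finite dimensional CAT(0) cube complex.
\item $M$ is cocompactly cubulated.
\item $M$ is compact special.
\end{enumerate}
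\end{cor}
\begin{proof}
Condition (5) implies all the others, with (2) coming from \cite{BHS1}, and all of them imply (1).

Assume (1), with $M$ nontrivial. If $M$ meets a direct factor of $A_\Gamma$ trivially, then it projects isomorphically to a normal subgroup of the product of the other factors. So we may assume that Theorem~\ref{CLthm} applies. Then $M$ has finite index in the kernel $N$ of the map from $A_\Gamma$ to the largest free abelian quotient of $A_\Gamma/M$. Thus $N$ is coarse median, and it is compact special by Theorem~\ref{main}. Passing to a finite cover gives (5).
\end{proof}

\section{A search algorithm}

The proof of Proposition~\ref{necessary} visits every closed clique, and there may be exponentially many. We can instead add one basis vector at a time. No choice ever has to be undone.

\begin{alg}\label{search}
Given $\Gamma$ and the matrix of $h$, decide whether $N$ is cocompactly cubulated as follows.
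\begin{enumerate}
\item If $h$ is not locally onto, stop; $N$ is not cocompactly cubulated.
\item Set $B=\emptyset$. While the span $U$ of $B$ is not all of $W$, do the following. Set $S=V$. Go once through the vertices $v$, replacing $S$ by $S\cap\st(v)$ whenever $W_{S\cap\st(v)}\not\subset U$. Then add to $B$ any vector of $W_S-U$.
\item If $B$ is convex, then $N$ is compact special, and Theorem~\ref{sufficient} provides the cube complex. Otherwise $N$ is not cocompactly cubulated.
\end{enumerate}
This can be carried out in polynomial time.
\end{alg}
\begin{proof}
By Theorem~\ref{main}, it suffices to show that if some convex basis exists, then at every stage $B$ is contained in one.

Suppose $B$ is contained in a convex basis $B^*$, and let $b\in W_S-U$ be the next vector. By the construction of $S$, each vertex $v$ satisfies $S\subset\st(v)$ or $W_{S\cap\st(v)}\subset U$. Also $W_S$ is coordinate for $B^*$, since $S$ is $V$ or an intersection of stars. So $b$ has a nonzero coefficient on some $b^*\in B^*-B$, and $b^*\in W_S-U$. It follows that
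\begin{equation}\label{exchange}
b^*\in W_{\st(v)}\quad\Longrightarrow\quad S\subset\st(v).
\end{equation}

Replace $b^*$ by $b$ in $B^*$. If $b^*\notin W_{\st(v)}$, this does not affect the basis of $W_{\st(v)}$. If $b^*\in W_{\st(v)}$, then $b\in W_{\st(v)}$ by \eqref{exchange}, so we again get a basis of $W_{\st(v)}$. Finally, choose a maximal clique $K\supset\supp(b^*)$. Applying \eqref{exchange} to each $v\in K$ gives $S\subset\st(K)=K$, so $\supp(b)$ is a clique. The new basis is therefore convex.

The algorithm uses $O(|V|^2)$ computations of ranks and kernels. We may take each $b$ from a basis of $W_S$ computed directly from the matrix of $h$, so all entries have polynomial size.
\end{proof}

When $m=1$ the basis can be taken to come from a tree, as in \cite{CE}. Call a vertex $v$ \emph{living} if $h(v)\ne0$.

\begin{cor}\label{tree}
The kernel of a surjection $h\colon A_\Gamma\to\Z$ is cocompactly cubulated if and only if both of the following hold.
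\begin{enumerate}
\item $\st(u)\cap\st(v)$ contains a living vertex whenever $u$ and $v$ are equal or adjacent.
\item The living vertices are the vertex set of a tree $T\subset\Gamma$ in which the living vertices of each star of $\Gamma$ form a convex set.
\end{enumerate}
\end{cor}
\begin{proof}
The first condition says that $h$ is locally onto. Each $W_S$ is spanned by the nonliving vertices of $S$ together with the vectors $h(v)u-h(u)v$, for distinct living $u,v\in S$. So Search Algorithm~\ref{search} can choose all of its vectors from among these. A basis of $W$ of this form consists of the nonliving vertices and the edges of a tree $T$ on the living ones. It is convex exactly when $T$ satisfies the second condition.
\end{proof}

If every vertex is living, these conditions say that $\Gamma$ is connected and dually chordal \cite{BDCV}, which is the class of graphs considered in \cite{CR2}.

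\section{Dependence on the homomorphism}

For $m=1$, Corollary~\ref{tree} shows that only the support of $h$ matters. One might guess that in general it is enough to know which sets of vertices have linearly independent images. That is enough to decide \eqref{star}, but it does not decide whether there is a convex basis.

\begin{exam}
Start with a clique $K=\{v_1,\dots,v_6\}$, and cone off the four triangles with indices $123$, $145$, $246$, and $356$ to new vertices $w_1,\dots,w_4$. For an integer $x\ge6$, define a surjection to $\Z^2$ by
\[h(v_j)=(1,j)\quad(j\le5),\qquad h(v_6)=(1,x),\qquad h(w_i)=(1,-i).\]
For every $x$, any two vertices have independent images, so $h$ is locally onto. The fiber $Z_0$ consists of copies of $\R^4$ and $\R^2$ glued along lines in the pattern of a tree. Hence $N$ is a CAT(0) group, and neither finiteness properties nor the Dehn function can obstruct a cubulation.

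The four triangles determine the lines in the $4$--dimensional space $W_K$ spanned by
\begin{align*}
b_1&=-v_1+2v_2-v_3,& b_3&=(4-x)v_2+(x-2)v_4-2v_6,\\
b_2&=-v_1+4v_4-3v_5,& b_4&=(5-x)v_3+(x-3)v_5-2v_6.
\end{align*}
Looking at the coefficients of $v_1$ and $v_6$, these vectors are dependent exactly when $b_1-b_2$ and $b_3-b_4$ are proportional. This happens only for $x=6$.

Suppose $x\ge7$. For each $i$, add to the $b_i$ one vector of $W_{\st(w_i)}$ that involves $w_i$. The eight vectors form a convex basis, so $N$ is compact special.

Suppose $x=6$. The four lines are distinct and dependent, so they cannot all be coordinate for one basis. Each is $W_R$ for a closed clique $R$, so there is no convex basis, and $N$ is not coarse median. Here the copies of $\R^4$ branch only in codimension three.
\end{exam}

As the example shows, the CAT(0) groups among these kernels form a strictly larger class than the cocompactly cubulated ones. Our methods do not characterize that class.

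\end{document}
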